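\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathfrak M}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathrm B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Similarity in the Cowen-Douglas class]{A similarity classification in the Cowen-Douglas class and its topological obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The contractions, and more generally the polynomially bounded operators, in the Cowen-Douglas class $\B_n(\D)$ are classified up to similarity by integers attached to the maximal ideals of $H^\infty$. For block shifts, and so for homogeneous operators, one maximal ideal suffices. In the full class there are further obstructions: the complex vector bundles on any compact connected metric space are realized, faithfully and additively, as similarity classes. In particular, Kaplansky's second test problem has a positive answer for contractions in $\B_n(\D)$ and a negative one in $\B_1(\D)$, and the published uniqueness theorem for strongly irreducible decompositions of Cowen-Douglas operators is false.
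\end{abstract}
\maketitle

\section{Introduction}
\noindent
A bounded operator $T$ on a Hilbert space belongs to the {\em Cowen-Douglas class} $\B_n(\D)$ if $T-w$ is onto and has an $n$-dimensional kernel for each $w$ in the unit disc $\D$, and these kernels span a dense subspace. The kernels form a Hermitian holomorphic vector bundle. Cowen and Douglas \cite{CD} proved that this bundle determines $T$ up to unitary equivalence, and they raised the problem of finding complete invariants for similarity. We write $S\sim T$ for similarity, $T^{(m)}$ for the direct sum of $m$ copies of $T$, and $\{T\}'$ for the commutant. An operator is {\em strongly irreducible} if it commutes with no idempotents except $0$ and $I$.

The homogeneous operators in $\B_n(\D)$, those unitarily equivalent to all their M\"obius transforms, were listed by Kor\'anyi and Misra \cite{KM1,KM2}. They are block shifts, and each is similar to a direct sum of homogeneous operators from $\B_1(\D)$. Without symmetry, geometric criteria for similarity are known for special families (cf.\ \cite{KT,JJK}). For the whole class there is the classification stated by Jiang \cite{J} and by Jiang, Guo and Ji \cite{JGJ}. It asserts that the decomposition into strongly irreducible summands is unique up to similarity, and that $K_0(\{T\}')\cong\Z^s$, where $s$ is the number of non-similar summands. This statement is in current use (see for instance \cite[(2.2)]{JY}). It is not correct: Proposition \ref{short} is a counterexample that can be checked in a few lines.

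In the present paper we attach an integer $i_\xi(S,T)$ to two Cowen-Douglas operators $S,T$ and a maximal ideal $\xi$ of $H^\infty$, and prove the following.
\begin{enumerate}
\item[(a)] If $S$ and $T$ are polynomially bounded, then $S\sim T$ if and only if $i_\xi(S,S)=i_\xi(S,T)=i_\xi(T,T)$ for all $\xi$ (Theorem \ref{main}). For block shifts, polynomially bounded or not, $\xi=0$ alone decides (Theorem \ref{shift}).
\item[(b)] In both cases, $S^{(m)}\oplus Q\sim T^{(m)}\oplus Q$ with $Q\in\B_k(\D)$ implies $S\sim T$ (Corollary \ref{cancel}).
\item[(c)] For every compact connected metric space $\X$ there is a map $E\mapsto T_E$ from the complex vector bundles on $\X$ to Cowen-Douglas operators, preserving ranks and direct sums, such that $T_E\sim T_F$ if and only if $E\cong F$ (Theorem \ref{bundles}).
\end{enumerate}
From (c) we obtain non-similar $S,T\in\B_1(\D)$ with $S\oplus S\sim T\oplus T$, and we determine all the countable groups that occur as $K_0(\{T\}')$. The invariants in (a) are computed from intertwining operators, not from the curvature. Outside the two classes in (a) we give no classification; by (c), any classification there has to include that of topological vector bundles.

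Whether $S\oplus S\sim T\oplus T$ implies $S\sim T$ is Kaplansky's second test problem. A family of Cowen-Douglas bundles is treated in \cite{HJ}. For such questions about general operators see \cite{MRTZ} and, for recent negative results, \cite{A}. The use of the $K$-theory of the commutant goes back to \cite{CFJ}, and \cite{FJMS} finds the vector bundles on the torus in a relative commutant inside the hyperfinite ${\rm II}_1$ factor. The form of (a) is suggested by the Byrnes-Gauger criterion for matrices \cite{BG}. Its substance is a bounded analogue of Guralnick's theorem \cite{Gu} that locally similar holomorphic matrices on an open Riemann surface are similar, and the proof rests on the work of Treil and Su\'arez on $H^\infty$. The proof of (c) adapts Milnor's patching of projective modules \cite{Mi}, in the spirit of Swan's examples \cite{Sw}.

\section{Intertwining numbers}
Let $\M\supseteq\D$ be the maximal ideal space of $H^\infty$. We regard elements of $H^\infty$ as functions on $\M$. A polynomial identity among them that holds on $\D$ holds on $\M$.

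For $S\in\B_n(\D)$ and $T\in\B_{n'}(\D)$, let $\Hom(S,T)$ be the space of bounded operators $X$ with $XS=TX$. Such an $X$ restricts to a holomorphic bundle map $X(w):\ker(S-w)\to\ker(T-w)$, which determines it. If $A\in\{S\}'$, the eigenvalues of $A(w)$ are bounded by $\|A\|$. So $p_A(w,t)=\det(t-A(w))$ is a monic polynomial in $H^\infty[t]$, and in particular $\tr A$ and $\det A$ are functions in $H^\infty$. If $\xi\in\M$ and $\mu_1,\dots,\mu_n$ are the roots of $p_A(\xi,\cdot)$, then for $k\ge1$ and $c\in H^\infty[t]$,
\begin{equation}\label{roots}
(\tr A^k)(\xi)=\sum_i\mu_i^k,\qquad (\det c(A))(\xi)=\prod_i c(\xi,\mu_i).
\end{equation}
Indeed, this is true on $\D$, and the right sides are polynomials in the coefficients of $p_A$ and $c$.

We define the {\em intertwining number} $i_\xi(S,T)$ as the rank of the bilinear form
$$\Hom(S,T)\times\Hom(T,S)\to\C,\qquad (X,Y)\mapsto(\tr YX)(\xi).$$
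The minors of size $nn'+1$ of this form vanish on $\D$, hence on $\M$. So $i_\xi(S,T)\le nn'$. Clearly $i_\xi$ is symmetric, depends only on similarity classes, and is additive under direct sums in each variable.

Fix $\xi$. Let $\Lambda=\{S\oplus T\}'$ and let $e,f\in\Lambda$ be the projections onto the two summands, so that $\Hom(S,T)=f\Lambda e$. The functional $\tau(A)=(\tr A)(\xi)$ is a trace on $\Lambda$. We write $\bar\Lambda$ for the quotient of $\Lambda$ by the ideal $\{A:\tau(A\Lambda)=0\}$, and $\bar A$ for the image of $A$.

\begin{Proposition}\label{local}
The algebra $\bar\Lambda$ is finite dimensional and semisimple. If
\begin{equation}\label{equal}
i_\xi(S,S)=i_\xi(S,T)=i_\xi(T,T),
\end{equation}
then the idempotents $\bar e$ and $\bar f$ are equivalent, $n=n'$, and there are $X\in\Hom(S,T)$ and $Y\in\Hom(T,S)$ with $(\det YX)(\xi)=1$.
\end{Proposition}
\begin{proof}
The dimension of $\bar\Lambda$ is $i_\xi(S\oplus T,S\oplus T)$. If $\bar A$ is nilpotent, then $\tau(A^k)=0$ for all large $k$. By \eqref{roots} all the $\mu_i$ vanish, so $\tau(A)=0$. Thus $\tau$ vanishes on the radical of $\bar\Lambda$. As the trace form is non-degenerate on $\bar\Lambda$, the radical is zero.

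Write $\bar\Lambda=\bigoplus_j\End(V_j)$, and let $r_j,r_j'$ be the ranks of $\bar e,\bar f$ on $V_j$. Then $i_\xi(S,T)=\dim\bar f\bar\Lambda\bar e=\sum r_jr'_j$, and likewise for the other two numbers. So \eqref{equal} gives $\sum(r_j-r'_j)^2=0$. Hence $\bar e$ and $\bar f$ are equivalent, and $n=\tau(e)=\tau(f)=n'$. Choose $X\in f\Lambda e$ and $Y\in e\Lambda f$ with $\bar Y\bar X=\bar e$. Then $\tau((YX)^k)=n$ for all $k\ge1$. By \eqref{roots}, applied to $YX\in\{S\}'$, all the roots of $p_{YX}(\xi,\cdot)$ equal $1$.
\end{proof}

\subsection{\sc Block shifts}
An operator $T$ on $\mathcal H$ is a {\em block shift} if there is an orthogonal decomposition $\mathcal H=\bigoplus_{j\in\Z}\mathcal H(j)$ with $T\mathcal H(j)\subseteq\mathcal H(j-1)$.

\begin{Theorem}\label{shift}
Two block shifts $S\in\B_n(\D)$ and $T\in\B_{n'}(\D)$ are similar if and only if \eqref{equal} holds for $\xi=0$.
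\end{Theorem}
\begin{proof}
Only sufficiency needs proof. The operator $Q=S\oplus T$ is a block shift on a space $\bigoplus\mathcal H(j)$. Let $\Lambda(d)$ consist of the elements of $\Lambda$ that map each $\mathcal H(j)$ into $\mathcal H(j+d)$. The space $\ker Q$ is graded and lies in finitely many degrees $j_0\le j\le j_1$. Since $\bigcup_k\ker Q^k$ is dense, $\mathcal H(j)=0$ for $j<j_0$. The map $Q:\mathcal H(j+1)\to\mathcal H(j)$ is onto with finite dimensional kernel for all $j$, and it is injective for $j\ge j_1$. So $\mathcal H(j_1)$ is finite dimensional, and an element of $\Lambda(0)$ is determined by its restriction to $\mathcal H(j_1)$. Hence $\dim\Lambda(0)<\infty$.

The grading gives an action of the circle on $\Lambda$ which preserves $\tau$, and therefore an action on $\bar\Lambda$. Since $\bar A$ depends only on the restriction of $A$ to $\ker Q$, the algebra $\bar\Lambda$ is the direct sum of the images of the $\Lambda(d)$. A circle action on $\bigoplus\End(V_j)$ comes from gradings of the $V_j$. So the primitive idempotents of its fixed algebra have rank one.

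Write $e=\sum e_a$ and $f=\sum f_a$ as sums of orthogonal primitive idempotents of $\Lambda(0)$. The algebras $e_a\Lambda(0)e_a$ and $f_a\Lambda(0)f_a$ are local. Also $\bar e_a\neq0$, because $\tr e_a$ is a positive constant. So $\bar e_a$ has rank one, and the same holds for $\bar f_a$. By Proposition \ref{local} we can number them so that $\bar e_a$ is equivalent to $\bar f_a$ for all $a$. The one dimensional space $\bar f_a\bar\Lambda\bar e_a$ is homogeneous of some degree $d$. So there are $X_a\in f_a\Lambda(d)e_a$ and $Y_a\in e_a\Lambda(-d)f_a$ with $\bar Y_a\bar X_a=\bar e_a$ and $\bar X_a\bar Y_a=\bar f_a$. Now $Y_aX_a$ and $X_aY_a$ are non-nilpotent elements of finite dimensional local algebras, hence invertible in them. Thus $\sum X_a$ is an invertible element of $\Hom(S,T)$.
\end{proof}

\section{Patching of intertwining operators}
For a unital ring $\mathcal B$, let $V(\mathcal B)$ be the monoid of equivalence classes of idempotent matrices over $\mathcal B$. Its Grothendieck group is $K_0(\mathcal B)$. For a compact space $\X$, the monoid $V(C(\X))$ is the monoid $\Vect(\X)$ of complex vector bundles. All cohomology below has coefficients in $\Z$ and, on compact spaces, is \v Cech cohomology. Line bundles on $\X$ are classified by $H^2(\X)$.

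If $\mathcal B$ is a commutative unital Banach algebra with maximal ideal space $\X$, then the Gelfand transform induces isomorphisms
\begin{equation}\label{gelfand}
V(\mathcal B)\cong\Vect(\X),\qquad \mathcal B^{-1}/\exp\mathcal B\cong H^1(\X).
\end{equation}
These are the theorems of Novodvorskii and of Arens and Royden (see \cite{Ta}). We also use four known facts about $H^\infty$.
\begin{enumerate}
\item[(H1)] $\D$ is dense in $\M$ (Carleson's corona theorem, see \cite{Ga}).
\item[(H2)] $\M$ has covering dimension $2$, and $H^2(\M)=0$ \cite{Su}.
\item[(H3)] If $U\subseteq\M$ is open, then every bounded holomorphic function on $U\cap\D$ extends continuously to $U$ \cite[Theorem 3.2]{Su}.
\item[(H4)] A continuous homomorphism with dense range from $H^\infty$ to a Banach algebra $\mathcal B$ maps the invertible elements onto a dense subset of $\mathcal B^{-1}$ (see \cite{NS}; this strengthens Treil's theorem \cite{Tr}).
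\end{enumerate}

\subsection{\sc Branched coverings of $\M$}
Given a monic $p\in H^\infty[t]$ of degree $n$, let
$$\Sigma=\{(\xi,\mu)\in\M\times\C: p(\xi,\mu)=0\},$$
and let $\pi:\Sigma\to\M$ be the projection. The ring $H^\infty[t]/(p)$, a free $H^\infty$-module of rank $n$, is a Banach algebra with maximal ideal space $\Sigma$. We write $H_c^q$ for sheaf cohomology with compact supports.

\begin{Proposition}\label{vanish}
For every closed $Z\subseteq\M$ and every $h\in H^\infty$,
$$H^2_c\big(\pi^{-1}(Z\cap\{h\ne0\})\big)=0.$$
\end{Proposition}
\begin{proof}
For open subsets $U,U'$ of a locally compact space $W$ we have exact sequences
\begin{gather}
H^q_c(U)\to H^q_c(W)\to H^q_c(W\setminus U)\to H_c^{q+1}(U)\to H_c^{q+1}(W),\label{pair}\\
H^2_c(U)\oplus H^2_c(U')\to H^2_c(U\cup U')\to H^3_c(U\cap U').\label{MV}
\end{gather}
By (H2), $H^3_c$ vanishes on every locally closed subset of $\M$.

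For $g\in H^\infty$ put $U_g=\{\xi\in\M:\operatorname{Re}g(\xi)>0\}$. Its complement is $F=\{|e^g|\le1\}$. If $F$ is not empty, it is therefore the maximal ideal space of the uniform closure of $H^\infty|_F$. By (H4) and \eqref{gelfand}, the map $H^1(\M)\to H^1(F)$ is onto. Since $H^2(\M)=0$, \eqref{pair} gives $H_c^2(U_g)=0$. A second use of \eqref{pair} gives
\begin{equation}\label{half}
H^2_c(Z'\cap U_g)=0\quad\text{for every closed }Z'\subseteq\M.
\end{equation}

Next we stratify $\M$ by the number of distinct roots of $p$. Let $s_k\in H^\infty$ be the sum of the $k$-th powers of the roots. For $1\le j\le n$ put
$$\Delta_j=\det(s_{a+b})_{0\le a,b<j},\qquad q_j(t)=\det(ts_{a+b}-s_{a+b+1})_{0\le a,b<j}.$$
The coefficient of $t^j$ in $q_j$ is $\Delta_j$. Let $D_j\in H^\infty$ be the discriminant of $q_j$ as a polynomial of degree $j$, with $D_1=1$. Suppose that $p(\xi,\cdot)$ has exactly $j$ distinct roots $\mu_1,\dots,\mu_j$, with multiplicities $m_1,\dots,m_j$. Factoring the Hankel matrices through the Vandermonde matrix, we find that $\Delta_k(\xi)=0$ for $k>j$, and
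$$\Delta_j(\xi)=\prod_a m_a\prod_{a<b}(\mu_a-\mu_b)^2\ne0,\qquad q_j(\xi,t)=\Delta_j(\xi)\prod_a(t-\mu_a).$$
In particular $D_j(\xi)\neq0$. So the set $Z_j$ of points of $Z$ with at most $j$ distinct roots is closed, and
$$L_j:=(Z_j\setminus Z_{j-1})\cap\{h\ne0\}=Z_j\cap\{h\Delta_jD_j\ne0\}.$$
By \eqref{pair} and induction on $j$, it suffices to prove that $H^2_c(\pi^{-1}L_j)=0$.

Let $g$ be one of the four functions $\pm h\Delta_jD_j$, $\pm ih\Delta_jD_j$. The four sets $Z_j\cap U_g$ form an open cover of $L_j$. By the minimum principle, the components of $U_g\cap\D$ are simply connected. On them $q_j$ has $j$ simple roots, so these are given by holomorphic functions $\mu_1,\dots,\mu_j$ on $U_g\cap\D$. The functions $\Delta_j\mu_a$ are bounded, being roots of a monic polynomial over $H^\infty$. By (H3) the $\mu_a$ extend continuously to $U_g$. By (H1) we have $q_j=\Delta_j\prod(t-\mu_a)$ on all of $U_g$, and the $\mu_a$ remain distinct because $D_j\ne0$ there.

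Hence $\pi^{-1}(Z_j\cap U_g)$ is the disjoint union of the graphs of the $\mu_a$ over $Z_j\cap U_g$. We have covered $\pi^{-1}L_j$ by finitely many open sets, each homeomorphic to a set as in \eqref{half}. Adding them one at a time and using \eqref{MV}, we get $H^2_c(\pi^{-1}L_j)=0$.
\end{proof}

\subsection{\sc Polynomially bounded operators}
Now let $S,T\in\B_n(\D)$ be polynomially bounded, that is, $\|q(S)\|$ and $\|q(T)\|$ are at most a constant times $\sup_\D|q|$ for all polynomials $q$. For $g\in H^\infty$, the Fej\'er means of $g$ applied to $T$ are uniformly bounded and converge on eigenvectors. Their strong limit $g(T)$ acts on $\ker(T-w)$ as $g(w)$. We write simply $g$ for $g(S)$ and $g(T)$. In this way $\Hom(S,T)$ becomes an $H^\infty$-module.

To $X\in\Hom(S,T)$ we attach the ideal
$$\mathfrak a(X)=\{g\in H^\infty: YX=g\text{ and }XY=g\text{ for some }Y\in\Hom(T,S)\}.$$
It contains $g=\det YX$ for every $Y\in\Hom(T,S)$. To see this we may assume $g\neq0$. The Cayley-Hamilton theorem gives $c\in H^\infty[t]$ such that $Y_1=c(YX)Y$ satisfies $Y_1X=g$. Then $XY_1=g$ on the fibres where $g(w)\ne0$, hence on all fibres.

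We call $X$ {\em regular} at $\xi\in\M$ if some element of $\mathfrak a(X)$ does not vanish at $\xi$. If $X$ is regular at every point, then $1\in\mathfrak a(X)$, so $X$ is invertible.

\begin{Proposition}\label{patch}
Let $Z\subseteq\M$ be the zero set of an ideal $\mathcal I$ of $H^\infty$. Let $X,X'\in\Hom(S,T)$ and $h\in\mathfrak a(X')$. If $X$ is regular on $Z\cap\{h=0\}$, then some $X''\in\Hom(S,T)$ is regular on $Z$.
\end{Proposition}
\begin{proof}
We may assume $Z\neq\emptyset$. The ideal $\mathfrak a(X)+\mathcal I+hH^\infty$ has no zeros, so there is $g\in\mathfrak a(X)$ equal to $1$ on $Z\cap\{h=0\}$. Choose $Y,Y'\in\Hom(T,S)$ with
$$YX=g,\quad XY=g,\quad Y'X'=h,\quad X'Y'=h.$$
We shall correct $X$ by a polynomial in the single operator $A=Y'X\in\{S\}'$. Let $p=p_A$, and let $\mathcal B$ be the quotient of $H^\infty[t]/(p)$ by the closed ideal generated by $\mathcal I$. The maximal ideal space of $\mathcal B$ is $\Sigma_Z=\pi^{-1}(Z)$. Let $F$ be the zero set of $h$ in $\Sigma_Z$.

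First we factor $t$ in $\mathcal B$. From $A\cdot YX'=gh$ we get $\det A\cdot\det YX'=(gh)^n$. Up to sign, $\det A$ is the constant term of $p$, which is a multiple of $t$ in $\mathcal B$. So $t$ divides $(gh)^n$. As $g$ and $h$ have no common zero on $\Sigma_Z$, there are $\alpha,\beta\in\mathcal B$ with $\alpha g^n+\beta h^n=1$. Put $\epsilon=\alpha g^n$. Then $\epsilon(1-\epsilon)=tb$ for some $b\in\mathcal B$, and
$$\begin{pmatrix}\epsilon&t\\ b&1-\epsilon\end{pmatrix}$$
is an idempotent of rank one. Proposition \ref{vanish}, applied to the constant function $1$, gives $H^2(\Sigma_Z)=0$. By \eqref{gelfand} our idempotent is equivalent to $1$, so it is a column times a row. Thus there are $u_1,u_2,v_1,v_2\in\mathcal B$ with
$$\epsilon=u_1v_1,\qquad t=u_1v_2,\qquad 1-\epsilon=u_2v_2.$$
On $F$ we have $\epsilon=1$, so $u_1$ has no zero on $F$. At a zero of $v_2$ we have $t=0$ and $\epsilon=1$, hence $gh=0$ and $g\ne0$. So all the zeros of $v_2$ lie in $F$.

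Next we claim that $u_1+h^2c_0$ is invertible for some $c_0\in\mathcal B$. This is clear if $F$ is empty. Otherwise $F$ is the maximal ideal space of $\mathcal B_1=\mathcal B/\overline{h^2\mathcal B}$, and $u_1$ is invertible in $\mathcal B_1$. By Proposition \ref{vanish} and \eqref{pair}, the map $H^1(\Sigma_Z)\to H^1(F)$ is onto. Since exponentials lift, \eqref{gelfand} shows that every invertible element of $\mathcal B_1$ lifts to an invertible element of $\mathcal B$. So the closure of $u_1+h^2\mathcal B$ meets the open set $\mathcal B^{-1}$, which proves the claim.

Let $c\in H^\infty[t]$ represent $c_0v_2$. Then $t+h^2c=(u_1+h^2c_0)v_2$ has no zero on $\Sigma_Z\setminus F$. We put
$$X''=X+hX'c(A).$$
Let $\xi\in Z$. If $h(\xi)\ne0$, then by \eqref{roots} the determinant of $Y'X''=A+h^2c(A)$ does not vanish at $\xi$. If $h(\xi)=0$, we use $YX''=g+hA_1$, where $A_1=YX'c(A)\in\{S\}'$. Expanding in the coefficients of $p_{A_1}$, we see that $\det YX''\in g^n+hH^\infty$, so this determinant equals $1$ at $\xi$. In both cases $X''$ is regular at $\xi$.
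\end{proof}

We can now prove the classification.

\begin{Theorem}\label{main}
For polynomially bounded $S\in\B_n(\D)$ and $T\in\B_{n'}(\D)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ and $T$ are similar.
\item[(ii)] $i_\xi(S,S)=i_\xi(S,T)=i_\xi(T,T)$ for all $\xi\in\M$.
\item[(iii)] $n=n'$, and there are $X_j\in\Hom(S,T)$ and $Y_j\in\Hom(T,S)$, $1\le j\le m$, with
$$\inf_{w\in\D}\ \sum_{j=1}^m|\det Y_j(w)X_j(w)|>0.$$
\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (i) implies (ii). Proposition \ref{local} and the compactness of $\M$ show that (ii) implies (iii). Assume (iii). By (H1), the functions $h_j=\det Y_jX_j\in\mathfrak a(X_j)$ have no common zero in $\M$. Let $Z^r$ be the common zero set of $h_1,\dots,h_r$, so that $Z^m=\emptyset$ and $Z^0=\M$. If some intertwiner is regular on $Z^r$, then Proposition \ref{patch}, with $X'=X_r$ and $h=h_r$, gives one that is regular on $Z^{r-1}$. After $m$ steps we have an intertwiner regular on $\M$, hence invertible.
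\end{proof}

\begin{Corollary}\label{cancel}
Let the Cowen-Douglas operators $S,T$ on $\D$ be both polynomially bounded or both block shifts. Suppose that $S^{(m)}\oplus Q\sim T^{(m)}\oplus Q$, where $m\ge1$ and $Q$ is absent or is any operator in some $\B_k(\D)$. Then $S\sim T$. In particular, $S\sim T$ if and only if $[e]=[f]$ in $K_0(\{S\oplus T\}')\otimes\mathbb Q$.
\end{Corollary}
\begin{proof}
Applying $i_\xi(S,\cdot)$ and $i_\xi(T,\cdot)$ to both sides gives \eqref{equal} for all $\xi$. The equality in $K_0\otimes\mathbb Q$ means that the hypothesis holds for some $m$, with $Q$ a multiple of $S\oplus T$.
\end{proof}

\section{Construction of operators from topological vector bundles}
Let $\mathcal H$ be a Hilbert space of holomorphic functions on $\D$ with continuous point evaluations. Suppose that $\mathcal H$ is invariant under the operator $M$ of multiplication by $z$, contains a function without zeros, and contains $f/(z-w)$ whenever $f\in\mathcal H$ and $f(w)=0$. Then $M-w$ is injective, and its range is the kernel of evaluation at $w$. So $M^*\in\B_1(\D)$, and every operator commuting with $M$ is multiplication by a function in $H^\infty$. Every operator in $\B_1(\D)$ is strongly irreducible, as its commutant embeds in $H^\infty$.

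We fix $\lambda_k=1-2^{-k}$, $k\ge1$. This is an interpolating sequence: every bounded sequence is $(\varphi(\lambda_k))$ for some $\varphi\in H^\infty$ \cite[Chapter VII]{Ga}. It follows that
\begin{equation}\label{interp}
\begin{gathered}
\text{if $c_k\in GL_n(\C)$ and $\sup_k\|c_k^{\pm1}\|<\infty$, then}\\
\text{there is $C\in GL_n(H^\infty)$ with $C(\lambda_k)=c_k$ for all $k$.}
\end{gathered}
\end{equation}
Indeed, polar decomposition gives $c_k=\exp a_k\exp b_k$ with bounded sequences of matrices $a_k,b_k$, and we interpolate these.

This is already enough to show that unique decomposition fails, even for contractions. For $J\subseteq\mathbb N$, let $\mathcal H_J$ be the space of $f$ in the Hardy space $H^2$ with
$$\|f\|_J^2=\|f\|^2_{H^2}+\sum_{k\in J}|f(\lambda_k)|^2<\infty.$$
It contains $1-z$ and satisfies the conditions above. Let $S_J\in\B_1(\D)$ be the contraction $M^*$ on this space.

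\begin{Proposition}\label{short}
If $J$ and $J'$ are disjoint and infinite, then $S_J\oplus S_{J'}\sim S_{J\cup J'}\oplus S_\emptyset$, but $S_\emptyset$ is similar to neither $S_J$ nor $S_{J'}$.
\end{Proposition}
\begin{proof}
Choose $C\in GL_2(H^\infty)$ such that $C(\lambda_k)$ exchanges the two coordinates for $k\in J'$ and is the identity for all other $k$. Multiplication by $C$ maps $\mathcal H_J\oplus\mathcal H_{J'}$ bijectively onto $\mathcal H_{J\cup J'}\oplus H^2$, and is bounded by the closed graph theorem. This gives the similarity. If $S_J\sim S_\emptyset$, then $M$ on $\mathcal H_J$ is similar to an isometry. Since $\|z^mf\|_J\to\|f\|_{H^2}$, the two norms are then equivalent, so $\mathcal H_J$ is closed in $H^2$. But $\mathcal H_J$ contains the dense set $(1-z)\C[z]$ and does not contain $1$.
\end{proof}

\subsection{\sc The Hilbert space attached to a compact space}
From now on $\X$ is a non-empty compact connected metric space.

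\begin{Proposition}\label{algebra}
There is a dense unital subalgebra $\mathcal F$ of $C(\X)$ which is a separable Hilbert space with continuous multiplication, and whose maximal ideal space is $\X$.
\end{Proposition}
If $\X$ is a smooth manifold, as in all the explicit examples below, a Sobolev space of high order will do.
\begin{proof}
Let $\mathcal F_0$ be a countable dense unital $\mathbb Q(i)$-subalgebra of $C(\X)$. Let $g_1,g_2,\dots$ be its non-zero elements divided by their supremum norms. Let $\Pi$ be the free commutative monoid on generators $\epsilon_1,\epsilon_2,\dots$, and let $\nu$ be the probability measure on $\Pi$ with masses proportional to $2^{-j}m^{-2}$ at the points $m\epsilon_j$, $m,j\ge1$. The function $u=\sum_{k\ge0}(k+1)^{-2}\nu^{*k}$ is strictly positive and summable, and $u*u\le{\rm const}\cdot u$. By the Cauchy-Schwarz inequality, $\ell^2(\Pi,1/u)\subseteq\ell^1(\Pi)$ and
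$$|a*b|^2\le(u*u)\cdot\big((|a|^2/u)*(|b|^2/u)\big).$$
So convolution is continuous on $\ell^2(\Pi,1/u)$. Let $\mathcal F$ be the image of this algebra under the continuous homomorphism $a\mapsto\sum_{\alpha}a(\alpha)g^\alpha$ into $C(\X)$, with the quotient norm. Then $\mathcal F_0$ is dense in $\mathcal F$, and $\|g_j^m\|_{\mathcal F}\le u(m\epsilon_j)^{-1/2}=O(m)$ for each $j$. Hence every character $\chi$ of $\mathcal F$ satisfies $|\chi(F)|\le\|F\|_\infty$ on $\mathcal F_0$, and so on $\mathcal F$. It therefore extends to $C(\X)$ and is a point evaluation.
\end{proof}

Choose a sequence $(x_k)$ in $\X$ all of whose tails are dense. For sequences of numbers or matrices we write $a_k\equiv b_k$ if the difference is square summable. This relation respects products of bounded sequences. We define
$$\mathcal H=\{f\in H^2: f(\lambda_k)\equiv F(x_k)\text{ for some }F\in\mathcal F\}.$$
Since the tails of $(x_k)$ are dense, $F$ is determined by $f$. We denote it by $\sigma f$ and put
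$$\|f\|^2=\|f\|_{H^2}^2+\|\sigma f\|_{\mathcal F}^2+\sum_k|f(\lambda_k)-\sigma f(x_k)|^2.$$
This identifies $\mathcal H$ with a closed subspace of $H^2\oplus\mathcal F\oplus\ell^2$.

Let $\mathcal A=\mathcal H\cap H^\infty$. If $\varphi\in\mathcal A$ and $f\in\mathcal H$, then $\varphi f\in\mathcal H$ and $\sigma(\varphi f)=\sigma\varphi\cdot\sigma f$. So $\mathcal A$ is an algebra of multipliers, bounded by the closed graph theorem, and $\sigma:\mathcal A\to\mathcal F$ is a homomorphism. Every $\varphi$ holomorphic near $\overline\D$ lies in $\mathcal A$, with $\sigma\varphi=\varphi(1)$. If $f\in\mathcal H$ and $f(w)=0$, then $f_1=f/(z-w)$ lies in $H^2$ and $f_1(\lambda_k)\equiv\sigma f(x_k)/(1-w)$, so $f_1\in\mathcal H$. Therefore the operator
$$T=M^*\ \text{ on }\mathcal H$$
belongs to $\B_1(\D)$ and has spectrum $\overline\D$. Since $1\in\mathcal H$, the commutant of $M$ is exactly $\mathcal A$. Taking adjoints gives a ring isomorphism $\mathcal A\cong\{T\}'$.

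\begin{Proposition}\label{iso}
The map $V(\mathcal A)\to V(\mathcal F)$ induced by $\sigma$ is an isomorphism. Hence $V(\{T\}')\cong\Vect(\X)$.
\end{Proposition}
\begin{proof}
Let $p\in M_N(\mathcal F)$ be an idempotent. Its rank is constant, as $\X$ is connected. Let $p_0$ be the constant projection of that rank onto the first coordinates. Taking orthonormal bases of the range and the kernel of $p(x_k)$ as the columns of $c_k$, we have $p(x_k)=c_kp_0c_k^{-1}$ with $c_k^{\pm1}$ bounded. Let $C$ be given by \eqref{interp}. The idempotent $P=Cp_0C^{-1}$ satisfies $P(\lambda_k)=p(x_k)$. So $P\in M_N(\mathcal A)$ and $\sigma P=p$. This proves surjectivity.

Now let $P,Q\in M_N(\mathcal A)$ be idempotents such that $p=\sigma P$ and $q=\sigma Q$ are equivalent. So there are $u,v\in M_N(\mathcal F)$ with
$$vu=p,\quad uv=q,\quad u=qup,\quad v=pvq.$$
The traces of $P$ and $Q$ are constants, and $\sigma$ fixes constants. So $P,p,q,Q$ all have the same rank $n$. By the Beurling-Lax theorem, $PH^2(\C^N)=\Theta H^2(\C^n)$ with $\Theta$ inner. Then $\Theta'=\Theta^*P$ is a matrix over $H^\infty$, and $P=\Theta\Theta'$, $\Theta'\Theta=I_n$. In the same way $Q=\Xi\Xi'$ and $\Xi'\Xi=I_n$. Put
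$$c_k=\Xi'(\lambda_k)u(x_k)\Theta(\lambda_k),\qquad c_k'=\Theta'(\lambda_k)v(x_k)\Xi(\lambda_k).$$
These are bounded sequences of $n\times n$ matrices. From $Q(\lambda_k)\equiv q(x_k)$ and $P(\lambda_k)\equiv p(x_k)$ we get $c_k'c_k\equiv I_n$. After changing finitely many terms, the $c_k$ are therefore invertible and $c_k^{-1}\equiv c_k'$. Let $C$ be given by \eqref{interp}, and put $U=\Xi C\Theta'$ and $W=\Theta C^{-1}\Xi'$. Then $WU=P$ and $UW=Q$. Moreover
$$U(\lambda_k)\equiv Q(\lambda_k)u(x_k)P(\lambda_k)\equiv u(x_k),$$
and likewise $W(\lambda_k)\equiv v(x_k)$. So $U$ and $W$ are matrices over $\mathcal A$, which proves injectivity. The last assertion follows from \eqref{gelfand} and Proposition \ref{algebra}.
\end{proof}

A vector bundle $E$ of rank $n\geq1$ on $\X$ thus corresponds to an idempotent $P\in M_N(\{T\}')=\{T^{(N)}\}'$ which has rank $n$ on each eigenspace $\ker(T^{(N)}-w)$, $w\in\D$. We let $T_E$ be the restriction of $T^{(N)}$ to the range of $P$. It belongs to $\B_n(\D)$. For the trivial line bundle we take $T_E=T$.

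\begin{Theorem}\label{bundles}
Let $E,F$ be non-zero complex vector bundles on a compact connected metric space $\X$.
\begin{enumerate}
\item[(a)] $T_E\sim T_F$ if and only if $E\cong F$, and $T_{E\oplus F}\sim T_E\oplus T_F$.
\item[(b)] $T_E$ is strongly irreducible if and only if $E$ is indecomposable.
\item[(c)] $K_0(\{T_E\}')\cong K^0(\X)$.
\item[(d)] $i_\xi(T_E,T_F)=\rk E\cdot\rk F$ for all $\xi\in\M$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $P,Q\in\mathcal R=M_N(\{T\}')$ correspond to $E,F$. Then $\Hom(T_E,T_F)=Q\mathcal RP$. So $T_E\sim T_F$ exactly when $P$ and $Q$ are equivalent, and $T_E$ commutes with a non-trivial idempotent exactly when the class of $P$ is a sum of two non-zero classes. Now (a) and (b) follow from Proposition \ref{iso}. The diagonal entries of $P$ add up to a non-zero constant, so $P$ generates $\mathcal R$ as an ideal. Hence $\{T_E\}'=P\mathcal RP$ is Morita equivalent to $\{T\}'$, which gives (c). Evaluation at $\xi$ maps $Q\mathcal RP$ onto $Q(\xi)M_N(\C)P(\xi)$ and turns the form defining $i_\xi$ into the usual trace pairing. This gives (d).
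\end{proof}

The operators $T_E$ have spectral radius $1$, so each is similar to operators of norm arbitrarily close to $1$. Thus in Theorem \ref{main} and Corollary \ref{cancel} contractions cannot be replaced by operators of norm at most $1+\varepsilon$, as the following examples show.

\begin{Corollary}
\begin{enumerate}
\item[(a)] There are non-similar $S,T\in\B_1(\D)$ with $S\oplus S\sim T\oplus T$.
\item[(b)] There is $T\in\B_1(\D)$ such that $K_0(\{T\}')\cong\Z^2$ and $T\oplus T$ has infinitely many non-similar direct summands.
\item[(c)] There are $T\in\B_1(\D)$ and a strongly irreducible $S\in\B_2(\D)$ with $S\oplus T\sim T\oplus T\oplus T$.
\item[(d)] There are non-similar strongly irreducible $S,S'\in\B_2(\D)$ such that $K_0(\{S\oplus S'\}')\cong\Z$.
\end{enumerate}
\end{Corollary}
\begin{proof}
On a surface, a complex vector bundle is determined by its rank and its first Chern class. So (a) follows from $H^2(\mathbb{RP}^2)=\Z/2$, and (b) from $H^2(\mathbb S^2)=\Z$. Bundles of rank $n$ on the sphere $\mathbb S^d$ are classified by $\pi_{d-1}(U(n))$. For $d>2$ all line bundles are trivial, so a non-trivial bundle of rank two is indecomposable. For (c) take $\X=\mathbb S^5$ and use $\pi_4(U(2))=\Z/2$ and $\pi_4(U(3))=0$. For (d) take $\X=\mathbb S^7$ and use $\pi_6(U(2))=\Z/12$ and $K^0(\mathbb S^7)=\Z$.
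\end{proof}

We conclude by showing that, among countable monoids and groups, the construction gives everything possible.

\begin{Theorem}
A countable monoid is isomorphic to $V(\{T\}')$ for some $T\in\B_1(\D)$ if and only if it is isomorphic to $\Vect(\X)$ for some compact connected metric space $\X$. A countable abelian group is isomorphic to $K_0(\{T\}')$ for some Cowen-Douglas operator $T$ if and only if it has $\Z$ as a direct summand, and $T$ can then be taken in $\B_1(\D)$.
\end{Theorem}
\begin{proof}
Every $\Vect(\X)$ occurs, by Proposition \ref{iso}. Conversely, if $T\in\B_1(\D)$, then $\{T\}'$ is commutative and has no non-trivial idempotents. By Shilov's idempotent theorem its maximal ideal space $\mathcal Y$ is connected, and $V(\{T\}')\cong V(C(\mathcal Y))$ by \eqref{gelfand}. Suppose that this monoid is countable. Since $V$ of a separable $C^*$-algebra is countable, we can choose separable unital $C^*$-subalgebras $\mathcal C_1\subseteq\mathcal C_2\subseteq\cdots$ of $C(\mathcal Y)$ such that $V(\mathcal C_1)$ maps onto $V(C(\mathcal Y))$, and any two classes in $V(\mathcal C_j)$ that agree over $C(\mathcal Y)$ already agree over $\mathcal C_{j+1}$. The closure of their union is $C(\X)$ with $\X$ connected and metrizable. As $V$ commutes with inductive limits, $\Vect(\X)\cong V(C(\mathcal Y))$.

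For any Cowen-Douglas operator, the rank on an eigenspace is a non-zero homomorphism $K_0(\{T\}')\to\Z$. So $\Z$ is a direct summand. Conversely, let $G$ be a countable abelian group, written as the cokernel of an endomorphism $(m_{ij})$ of $\bigoplus_{\mathbb N}\Z$. Let $W$ be the one-point compactification of $\mathbb N\times\mathbb R$. Then $\tilde K^0(W)=0$ and $K^1(W)=\bigoplus_{\mathbb N}\Z$. For each $i,j$ choose $|m_{ij}|$ bounded open intervals in the $i$-th line, all pairwise disjoint. Map them homeomorphically onto the $j$-th line, with orientation given by the sign of $m_{ij}$, and map the rest of $W$ to the point at infinity. Each line is covered finitely many times, so this map $W\to W$ is continuous. It induces $(m_{ij})$ on $K^1(W)$. Its mapping cone $\X$ is compact, connected and metrizable, and the exact sequence of the cone gives $K^0(\X)\cong\Z\oplus G$. Now apply Theorem \ref{bundles}(c).
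\end{proof}

\end{document}
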